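\documentclass[12pt,leqno,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\LL}{{\cal L}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{The sharp remainder in the mean square of the Weyl error term for irrational Heisenberg manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\footnotetext[0]{2020 Mathematics Subject Classification: 11N37, 11J70, 35P20, 58J50.}
\footnotetext[0]{Key Words: Heisenberg manifold, Weyl's law, mean square, approximation type.}

{\bf Abstract.} Let $R(t)$ be the Weyl error term of the $(2l+1)$-dimensional Heisenberg manifold with an irrational parameter $\theta$. We prove an asymptotic formula for $\int_1^TR^2(t)dt$ for every $\theta$, and find the best exponent of the remainder for $\theta$ of type at most $\gamma$. It is $2l+\frac{\gamma-1}{2\gamma+1}$ if $l\ge2$, and $2+\max(\frac14,\frac{\gamma-1}{2\gamma+1})$ if $l=1$. For $l=1$ we also find a second main term when $\theta$ is quadratic, and the exact power of $\log T$ in the remainder for almost all $\theta$.

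\section{Introduction}

For a closed Riemannian manifold $M$ of dimension $n$, let $N(t)$ count the Laplace eigenvalues up to $t$, and put
$$R(t)=N(t)-\frac{vol(M)}{(4\pi)^{n/2}\Gamma(n/2+1)}\,t^{n/2}.$$
By a theorem of H\"ormander \cite{Ho}, $R(t)\ll t^{(n-1)/2}$. The true size of $R(t)$ is seldom known, but its mean square can sometimes be evaluated.

\subsection{The flat torus}

On ${\Bbb R}^2/{\Bbb Z}^2$, $R(t)$ is the error term of the circle problem. Cram\'er \cite{Cr} showed that $\int_1^TR^2(t)dt=cT^{3/2}+O(T^{5/4+\eps})$, and K\'atai \cite{Ka} obtained the remainder $O(T\log^2T)$. So here one saves almost $T^{1/2}$ on the main term.

\subsection{Heisenberg manifolds}

Let $H_l$ be the Heisenberg group of dimension $2l+1$ and $\Gamma$ its subgroup of integer points. We give $H_l/\Gamma$ the left-invariant metric
$$g_l(\theta)=\begin{pmatrix}I_{2l\times2l}&0\\0&2\pi/\theta\end{pmatrix},\qquad\theta>0,$$
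and from now on $R(t)$ refers to this manifold. Pointwise bounds go back to Petridis and Toth \cite{PT} and Khosravi and Petridis \cite{KP}. For $\theta=1$, Khosravi and Toth \cite{KT} evaluated the mean square with remainder $O(T^{2l+1/4+\eps})$. Higher moments, $\Omega$-results and sign changes in that case are treated in \cite{Z1}, \cite{No2} and \cite{TZ}.

For irrational $\theta$, define $E(T)$ by
\begin{gather}
\int_1^TR^2(t)dt=\frac{2^{9/2-4l}{\cal C}_{l,\theta}}{(4l+1)(l-1)!^2\pi^{2l+3/2}}T^{2l+1/2}+E(T),\\
{\cal C}_{l,\theta}=\sum_{h\ge1}\sum_{r>\theta h}\frac{\bigl(1-\frac{\theta h}{2r-\theta h}\bigr)^{2l-2}}{h^{1/2}(2r-\theta h)^{5/2}}.\nonumber
\end{gather}
The {\it type} of $\theta$ is the infimum of the $\gamma$ such that $\|q\theta\|\gg q^{-\gamma}$ for $q\in{\Bbb N}$. Zhai \cite{Z2} proved that
\begin{equation}\label{zhai}
E(T)\ll T^{2l+\frac{4\gamma+1}{8\gamma+4}+\eps}
\end{equation}
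if $\theta$ has finite type $\gamma$. For algebraic $\theta$, and for almost all $\theta$, the exponent is $2l+5/12$. We know of no later improvement. Our purpose is to replace (\ref{zhai}) by a bound with the best possible exponent.

As in \cite{KP,Z1,Z2}, we start from a $\psi$-expression of $R(t)$, and the main sum in our Vorono\"{\i} formula is the one found in \cite{Z2}. There are two new points. First, we count close pairs of frequencies essentially without loss. Second, we compute the endpoint terms of the Poisson summation instead of bounding them. For $l\ge2$ they are harmless. For $l=1$ they form a second Fourier series, with small denominators like those in the right triangle problem of Hardy and Littlewood \cite{HL}, and this series can resonate with the main sum.

Section 2 contains the results, Section 3 the $\psi$-expression, and Section 4 the lemmas. The upper bound is proved in Section 5, the lower bounds in Section 6, and the two remaining theorems in Section 7.

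{\bf Notations.} We write $[t]$ for the integer part, $\|t\|$ for the distance to ${\Bbb Z}$, $e(t)=e^{2\pi it}$, $\psi(t)=t-[t]-1/2$ and
$$\psi_2(t)=\psi^2(t)-\frac1{12}=\sum_{k\ne0}\frac{e(kt)}{2\pi^2k^2}.$$
By $m\sim M$ we mean $M\le m<2M$, and $f=\Omega(g)$ is the negation of $f=o(g)$. The parameter $Y$ is large, $\LL=\log Y$, and $\|\cdot\|_2$ is the norm of $L^2[Y,2Y]$. The number $\eps>0$ is arbitrarily small and may change from line to line. Implied constants may depend on $l,\theta,\gamma,\eps$.

\section{Main results}

Throughout, $\theta>0$ is irrational. For $1\le\gamma<\infty$ put
$$\kappa=\frac{\gamma-1}{2\gamma+1}.$$

{\bf Theorem 1.} {\it For every $\theta$ we have $E(T)=o(T^{2l+1/2})$. If $\theta$ has type at most $\gamma$, then}
$$E(T)\ll\begin{cases}T^{2l+\kappa+\eps},&l\ge2,\\ T^{9/4}+T^{2+\kappa+\eps},&l=1.\end{cases}$$

Roth's theorem gives the following consequence.

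{\bf Corollary.} {\it If $\theta$ is algebraic, then $E(T)\ll T^{2l+\eps}$ for $l\ge2$ and $E(T)\ll T^{9/4}$ for $l=1$.}

\medskip
{\bf Theorem 2.} {\it {\rm(i)} For all $l$ and $\theta$ we have $E(T)=\Omega(T^{2l})$.

{\rm(ii)} For each $\gamma>1$ there is a $\theta$ of type $\gamma$ such that $E(T)=\Omega(T^{2l+\kappa})$ for all $l\ge2$.

{\rm(iii)} If $l=1$ and $\gamma>5/2$, then $E(T)=\Omega(T^{2+\kappa-\eps})$ for every $\theta$ of type $\gamma$.}

\medskip
{\bf Theorem 3.} {\it Let $l=1$. If $\theta$ is quadratic, then
$$E(T)={\cal D}_\theta T^{9/4}+O(T^{2+\eps}),\qquad
{\cal D}_\theta=\frac{2^{5/4}\theta^{3/4}}{9\pi^{13/4}}\sum\frac{(-1)^{h-1}h}{k^{7/2}\sin(\pi k/\theta)},$$
where the sum is over $h,r,k\in{\Bbb N}$ with $r>\theta h$ and $\theta h(2r-\theta h)=k^2$. We have ${\cal D}_\theta<0$ for $\theta=n-\sqrt{n^2-1}$ and all large integers $n$. If $\theta$ is algebraic of degree at least $3$, then $E(T)\ll T^{21/10+\eps}$.}

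\medskip
Theorems 2 and 3 show that the exponent in Theorem 1 cannot be lowered for any pair $(l,\gamma)$. For $l=1$ and $\gamma\le5/2$ the extremal examples are the quadratic numbers of Theorem 3, which have type $1$.

\medskip
{\bf Theorem 4.} {\it For almost all $\theta$,
$$E(T)\ll\begin{cases}T^{2l}(\log T)^2(\log\log T)^{1+\eps},&l\ge2,\\ T^2(\log T)^2(\log\log T)^{2+\eps},&l=1.\end{cases}$$
For almost all $\theta$, the bound for $l=1$ is false with $\eps=0$.}

\medskip
{\bf Remark 1.} The results for $l=1$ extend to the general metrics $g={\rm diag}(h,g_3)$ of \cite[Theorem 2]{Z2}, where $h$ is a positive definite $2\times2$ matrix. Let $R_g$ be the error term, and put $d^2=(\det h)^{-1/2}$ and $\theta=2\pi/(g_3d^2)$. By the description of the spectrum in \cite{GW}, $R_g(d^2t)-R(t)$ is the difference of the lattice discrepancies of two ellipses of area $t/4\pi$. It has mean square $O(t^{1/2})$ by \cite{No1}. So $R_g(d^2t)$ satisfies Lemma 3.1, which is all that we use about $R(t)$.

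{\bf Remark 2.} We do not claim that the exponent $21/10$, or the power of $\log T$ for $l\ge2$, is optimal. The first assertion of Theorem 1 is an analogue of a result of Bleher \cite{Bl} for convex ovals.

\section{The spectrum and the $\psi$-expression of $R(t)$}

By Gordon and Wilson \cite{GW}, the spectrum has two parts. The first consists of the numbers $4\pi^2|{\bf k}|^2$, ${\bf k}\in{\Bbb Z}^{2l}$. The second consists of the numbers
$$2\pi(\theta m^2+m(2n+l)),\qquad m\ge1,\ n\ge0,$$
with multiplicity $2m^l\binom{n+l-1}{l-1}$. Put
\begin{gather*}
K=\frac{2^{2-l}\theta^{l-1}}{(l-1)!},\qquad G(y)=\frac{R(2\pi\theta y^2)}{Ky^{2l-1/2}},\\
w(t)=t(1-t^2)^{l-1},\qquad v_m=\frac{\theta(y^2-m^2)}{2m}.
\end{gather*}
We need a more precise form of \cite[Lemma 3.1]{Z2}.

\medskip
{\bf Lemma 3.1.} {\it We have
$$G(y)=y^{-1/2}\Bigl(\beta(y)-\sum_{1\le m\le y}w(m/y)\psi(v_m-l/2)\Bigr)+\rho_0(y),\qquad\|\rho_0\|_2\ll Y^{-1/2},$$
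where $\beta(y)=-\theta\psi_2(y)/2$ if $l=1$, and $\beta$ is constant if $l\ge2$.}

\begin{proof}
The first part of the spectrum contributes $(\theta y^2/2)^l/l!$ to $N(2\pi\theta y^2)$, up to the lattice discrepancy of a ball. For $l=1$ this discrepancy has norm $O(Y)$ by \cite{Cr}. For $l\ge2$ it is $O(y^{2l-2+2/(2l+1)})$ by Landau's theorem (see \cite{Kr}). In both cases it is absorbed by $\rho_0$.

The polynomial $\binom{n+l}{l}$ vanishes at $n=-1,\dots,-l$. So the second part contributes
$$2\sum_{m\le y}m^l\binom{[v_m-l/2]+l}{l}=\frac2{l!}\sum_{m\le y}m^l\prod_{j=1}^l\Bigl(v_m-\psi+j-\frac{l+1}2\Bigr),$$
where $\psi=\psi(v_m-l/2)$. The product equals
$$v_m^l-l\psi v_m^{l-1}+\Bigl(\binom l2\psi_2(v_m-l/2)+c\Bigr)v_m^{l-2}+O((1+v_m)^{l-3}),$$
with $c=c(l)$. The third term occurs only for $l\ge2$ and the fourth only for $l\ge3$.

The second term gives the $\psi$-sum of the lemma, and the fourth gives $O(y^{2l-2})$. The constant $c$ gives $c'y^{2l-1}+O(y^{2l-2})$. By the second derivative test,
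$$\sum_{m\sim M,\ m\le y}m^2(y^2-m^2)^{l-2}e(hv_m)\ll y^{2l-4}\bigl(|h|^{1/2}yM^{3/2}+M^{7/2}y^{-1}\bigr)$$
for $h\ne0$. Hence $\psi_2$ contributes $O(y^{2l-3/2})$.

Finally, by Euler--Maclaurin summation,
$$\sum_{m\le y}(y^2-m^2)^l=c''y^{2l+1}-\tfrac12y^{2l}+O(y^{2l-2}),$$
with the additional term $-y\psi_2(y)$ when $l=1$. The term in $y^{2l+1}$ gives the main term of Weyl's law, and the term in $y^{2l}$ cancels $(\theta y^2/2)^l/l!$.
\end{proof}

\section{Some preliminary lemmas}

{\bf Lemma 4.1.} {\it Suppose that $|c_k(y)|+Y|c_k'(y)|\le C_k$ on $[Y,2Y]$ and $\sum_{k\in{\Bbb Z}}C_k^2<\infty$. Then $\sum_kc_k(y)e(ky)$ converges in $L^2[Y,2Y]$, and the square of its norm is $O(Y\sum C_k^2)$.}

\begin{proof}
In a finite sum, write $c_k(y)=c_k(Y)+\int_Y^yc_k'(u)du$ and use Minkowski's inequality and Parseval's identity. Convergence follows from the resulting bound.
\end{proof}

Let $p_n/q_n$ be the convergents of $\theta$, and put
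$$A_n=(q_n\|q_n\theta\|)^{-1}\asymp q_{n+1}/q_n.$$
The type of $\theta$ is $1+\limsup\log A_n/\log q_n$. Call $m\in{\Bbb N}$ {\it resonant} if $m=jq_n<q_{n+1}$ for some $j\ge1$ and some $q_n\ge2$. In that case $(m\|m\theta\|)^{-1}=A_nj^{-2}$.

\medskip
{\bf Lemma 4.2.} {\it For sums over the non-resonant $m\sim M$ we have}
$$\sum(m\|m\theta\|)^{-1}\ll\log2M,\qquad\sum(m\|m\theta\|)^{-2}\ll1.$$

\begin{proof}
The range meets $O(1)$ intervals $[q_n,q_{n+1})$. Consider one of them, with $q_n\ge2$. If $M\le q_{n+1}/4$, then $\|m\theta\|\ge\frac12\|mp_n/q_n\|>0$, and we sum over $O(M/q_n)$ systems of residues modulo $q_n$. Otherwise we use that the points $m\theta$, $0\le m<q_{n+1}$, are $1/(8M)$-spaced modulo $1$.
\end{proof}

For fixed $\sigma>0$ define
$$b_h=\min\Bigl(\frac1{h\|h\theta\|},\frac{Y^{1/2}}{h^{3/2}}\Bigr),\qquad V=1+\sum_{h\ge1}b_h^2,\qquad W_\sigma=1+\sum_{h\ge1}\frac{b_h}{h^\sigma}.$$
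Lemma 4.2 gives
\begin{equation}\label{VW}
V\ll\LL+\sum_nb_{q_n}^2,\qquad W_\sigma\ll1+\sum_nq_n^{-\sigma}b_{q_n}.
\end{equation}

For integers $h\ge1$ and $r>\theta h$ we define the {\it frequency} $\omega$ and its coefficient by
\begin{equation}
\omega=\sqrt{\theta h(2r-\theta h)},\qquad
a_\omega=\frac{(-1)^{lh}\theta^2h}{\pi\omega^{5/2}}\Bigl(1-\frac{\theta^2h^2}{\omega^2}\Bigr)^{l-1}.
\end{equation}
Since $\theta$ is irrational, $\omega$ determines $(h,r)$. Also $\omega>\theta h$, so that $0\ne a_\omega\ll\omega^{-3/2}$. Put
$$\mu=\frac12\sum_{h,r}a_\omega^2=\frac{\theta^{3/2}{\cal C}_{l,\theta}}{2\pi^2}.$$
The terms with $h>H$ contribute $O(1/H)$ to $\mu$. In what follows, sums over $\omega$ are restricted to $h\le H$. For given $h$ there are $O(n/h)$ frequencies with $|\omega-n|\le1$. Hence
\begin{equation}\label{unit}
\sum_{|\omega-n|\le1}|a_\omega|\ll\frac{\min(n,H)}{n^{3/2}}\quad(n\ge1),\qquad
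\sum_{\omega,\omega'}\frac{|a_\omega a_{\omega'}|}{\omega+\omega'}\ll\log H.
\end{equation}

{\bf Lemma 4.3.} {\it For all $Y\ge1$ and $H\ge2$,
$$\sum_{\omega\ne\omega'}|a_\omega a_{\omega'}|\min\Bigl(Y,\frac1{|\omega-\omega'|}\Bigr)\ll P:=\log^2H+Q,$$
where, with $m=g(u^2-v^2)$,
$$Q=\sum_{gu\le H}\ \sum_{1\le v<u}\min\Bigl(\frac Y{g^2u^3},\frac1{g^2u^2\|m\theta\|}\Bigr).$$
If only pairs with $h-h'$ odd are counted, then $Q$ may be restricted to odd $m$.}

\begin{proof}
By (\ref{unit}) we may assume that $\omega\sim N$ and $\omega'\asymp N$, where $N$ is a power of $2$. Then $h,h'\ll N$. Fix $h=gu$ and $h'=gv$ with $(u,v)=1$, and by symmetry let $u\ge v$. We have
$$\omega^2-\omega'^2=\theta g(2n-\theta m),\qquad n=ur-vr'.$$
For given $n$, the integer $r\ll N^2/h$ lies in one class modulo $v$. So there are $O(N^2g/(hh'))$ pairs $(r,r')$, each of weight $O(hh'N^{-5})$. They contribute
$$\ll\min\bigl(gYN^{-3},\ N^{-2}|2n-\theta m|^{-1}\bigr).$$
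The $n$ with $1/2\le|2n-\theta m|\ll N^2$ give $O(N^{-2}\log(N+2))$. The sum of this over $h,h'\ll\min(N,H)$ and over $N$ is $O(\log^2H)$.

At most one $n$ remains. For it $|2n-\theta m|=\|m\theta\|$, and $u>v$ because $\omega\ne\omega'$. Summing over $N\gg gu$ gives the general term of $Q$. Finally, $m$ is odd when $g(u-v)$ is odd.
\end{proof}

Let $H=Y^3$. Each $m\le H^2$ occurs $O(Y^\eps)$ times in $Q$, and we have $g^2u^3\ge m^{3/2}$ and $g^2u^2\ge m$. So by Lemma 4.2,
\begin{equation}\label{Q}
Q\ll Y^\eps\sum_{m\le H^2}\min\Bigl(\frac Y{m^{3/2}},\frac1{m\|m\theta\|}\Bigr)
\ll Y^\eps\Bigl(1+\sum_n\min(A_n,Yq_n^{-3/2})\Bigr).
\end{equation}
If $\theta$ has type at most $\gamma$, then $A_n\ll q_n^{\gamma-1+\eps}$, and (\ref{VW}) and (\ref{Q}) yield
\begin{equation}\label{type}
P,\,V\ll Y^{2\kappa+\eps},\qquad W_{1/2}\ll Y^{\kappa+\eps},\qquad W_{3/2}\ll1+Y^{2\kappa-1/2+\eps}.
\end{equation}
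For every $\theta$, dominated convergence in the defining sums gives
\begin{equation}\label{all}
P=o(Y),\qquad V=o(Y),\qquad W_\sigma=o(Y^{1/2}).
\end{equation}

{\bf Lemma 4.4.} {\it Let $h\ge1$, $r\in{\Bbb Z}$, $\alpha=\theta h$, $d=r-\alpha$ and $\tau=\min((Y|d|)^{-1},(Y\alpha)^{-1/2})$. For $Y\le y\le2Y$,
$$\int_0^1w(t)\,e\Bigl(y\Bigl(\frac\alpha{2t}-\frac{\alpha t}2+rt\Bigr)\Bigr)dt=M_{h,r}(y)+e(ry)J_{h,r}(y).$$
Here $M_{h,r}=0$ if $d<0$. If $d>0$ and $t_0=\alpha/\omega$, then
$$M_{h,r}(y)=t_0w(t_0)(y\omega)^{-1/2}e(\omega y+1/8)+O(t_0^2(y\omega)^{-3/2}).$$
In both cases $|J_{h,r}|+Y|J_{h,r}'|\ll\tau^l$. If $l=1$, then also}
\begin{equation}\label{Jas}
J_{h,r}(y)=\frac1{2\pi iyd}+O\bigl(Y^{-2}(d^{-2}+h|d|^{-3})\bigr).
\end{equation}

\begin{proof}
The phase is $y(r+s(t))$, where
$$s(t)=\frac{\alpha(t-1)^2}{2t}+d(t-1).$$
Let $I=(0,1]$ if $d<0$ and $I=[1,\infty)$ if $d>0$. Then $s\ge0$ on $I$. Put
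$$J_{h,r}(y)=-{\rm sgn}(d)\int_Iw(t)e(ys(t))dt.$$
Integrals to $\infty$ are understood as limits from ${\rm Im}\,y>0$; the partial integrations below show that the limits exist.

For $d>0$ it follows that $M_{h,r}$ is the integral over $(0,\infty)$. We have $r+s(t)=\frac\omega2(t/t_0+t_0/t)$ and $t_0<1$. So the formula for $M_{h,r}$ follows from the cases $\nu=2,4,\dots,2l$ of the Bessel integral
\begin{align*}
\int_0^\infty t^{\nu-1}e(y(r+s(t)))dt&=2t_0^\nu K_\nu(-2\pi iy\omega)\\
&=t_0^\nu(y\omega)^{-1/2}e(\omega y+1/8)\bigl(1+O((y\omega)^{-1})\bigr).
\end{align*}

Put $\lambda=|t-1|\min(t,1)$ and $X=Y|s'|\lambda$. On $I$ we have
$$|s'|=|d|+\frac\alpha2|1-t^{-2}|,\qquad s^{(j+1)}\ll_j|s'|\lambda^{-j},\qquad s\le|s'||t-1|.$$
If $t\ge1/2$ and $|t-1|\ge\tau$, then $X\gg|t-1|/\tau$. If $t\le1/2$, then
$$X\gg Y(|d|t+\alpha/t)\gg t^{-1}+\tau^{-1/2}.$$
Let $f$ be any function with $f^{(j)}\ll_j|t-1|^{l-1}(1+t)^l\lambda^{-j}$ for all $j\ge0$, such as $w$. Split $\int_Ife(ys)dt$ smoothly into a part with $|t-1|\le2\tau$ and a part with $|t-1|\ge\tau$. The first is trivially $O(\tau^l)$. In the second, $n$ partial integrations produce no boundary terms and leave an integrand $O(|t-1|^{l-1}(1+t)^lX^{-n})$. For large $n$ this also gives $O(\tau^l)$.

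Applying $Y\partial_y$ to these two expressions multiplies the integrands by $O(1+Ys)$. This factor is $O(1)$ in the first part and $O(X^2)$ in the second. Thus $|J_{h,r}|+Y|J_{h,r}'|\ll\tau^l$.

For $l=1$, one partial integration gives
$$2\pi iyJ_{h,r}=\frac1d+{\rm sgn}(d)\int_I\Bigl(\frac1{s'}-\frac\alpha{t^2s'^2}\Bigr)e(ys)dt.$$
Since $\alpha t^{-2}\le\alpha+2|s'|$, the amplitude is $|d|^{-1}+\alpha d^{-2}$ times a function $f$ as above. This proves (\ref{Jas}).
\end{proof}

\section{Proof of Theorem 1}

By the definitions of $G$ and $\mu$,
\begin{equation}\label{transfer}
E(2\pi\theta Y'^2)-E(2\pi\theta Y^2)=4\pi\theta K^2\int_Y^{Y'}y^{4l}(G^2-\mu)dy.
\end{equation}
Put
$$\Delta(Y)=\sup_{Y\le Y'\le2Y}\Bigl|\int_Y^{Y'}(G^2-\mu)dy\Bigr|.$$
Let $\Phi$ be positive and non-decreasing, with $\Phi(2Y)\ll\Phi(Y)$. Partial integration and dyadic summation show that
\begin{equation}\label{equiv}
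E(2\pi\theta Y^2)=O(Y^{4l}\Phi(Y))\iff\Delta(Y)=O(\Phi(Y)),
\end{equation}
and the same holds with $o$ in place of $O$. So it is enough to study $\Delta(Y)$.

\subsection{A Vorono\"{\i} formula with endpoint terms}

Let $H\ge Y^3$. By (\ref{unit}) the series
$$F(y)=\sum_\omega a_\omega\sin(2\pi\omega y+\pi/4)$$
converges absolutely. Put $B_0=1$, and for $k\ge1$ put
$$B_k=\frac{\log2k}k+\sum_{|\theta h-k|<1/2}b_h,\qquad d_k=\theta\|k/\theta\|,\qquad c_k^*=\frac{-1}{4\pi k\sin(\pi k/\theta)}.$$
The sum over $h$ has $O(1)$ terms, all with $h\asymp k$. Hence $\sum B_k^2\ll V$ and $\sum_{k\ge1}B_kk^{-\sigma}\ll W_\sigma$.

\medskip
{\bf Lemma 5.1.} {\it The following hold uniformly in $H\ge Y^3$. If $l\ge2$, then
$$G=F+\beta y^{-1/2}+\rho,\qquad\|\rho\|_2\ll Y^{-1/2}W_{1/2}.$$
If $l=1$, then
$$G=F+y^{-1/2}U+\rho,\qquad\|\rho\|_2\ll Y^{-1/2},\qquad U(y)=\sum_{k\in{\Bbb Z}}c_k(y)e(ky),$$
where $c_{-k}=\overline{c_k}$, $|c_k|+Y|c_k'|\ll B_{|k|}$, $\|U\|_2^2\ll YV$, and}
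\begin{equation}\label{ck}
c_k(y)=c_k^*+O(Y^{-1}d_k^{-3})\qquad(1\le k\le Y).
\end{equation}

\begin{proof}
In Lemma 3.1 replace $-\psi(z)$ by $\sum_{h\le H}\sin(2\pi hz)/(\pi h)$. Since $dv_m/dy\asymp Y/m$, Parseval's identity shows that the error for each $m$ has norm $O((Y/H)^{1/2})$. So the total error in $G$ has norm $O(Y^{-1/2})$.

Now apply Poisson summation in $m$. For $y\notin{\Bbb Z}$ it is valid with Ces\`aro summation, by Fej\'er's theorem. The $\psi$-sum in $G$ becomes
$$y^{1/2}\sum_{h\le H}\frac{(-1)^{lh}}{\pi h}\,{\rm Im}\sum_{r\in{\Bbb Z}}\bigl(M_{h,r}(y)+e(ry)J_{h,r}(y)\bigr).$$
The inner series converge in $L^2$ by Lemmas 4.1 and 4.4. The main terms of the $M_{h,r}$ give $F$, and their error terms give
$$\ll Y^{-1}\sum_hh\sum_{r>\theta h}(hr)^{-7/4}\ll Y^{-1}.$$

Let $l\ge2$. The sum of $\tau^2$ over the $r$ with $|d|\ge1/2$ is $O(Y^{-3/2}h^{-1/2})$. For the remaining $r$ we have $\tau\ll hb_h/Y$, and so $\tau^2\ll Y^{-3/2}h^{1/2}b_h$. Thus the $J_{h,r}$ contribute $O(W_{1/2}/Y)$ pointwise.

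Let $l=1$. The $J_{h,r}$ and $\beta$ together give $y^{-1/2}U$, with
$$c_k(y)=-\frac\theta{4\pi^2k^2}+\sum_{h\le H}\frac{(-1)^hy}{2\pi ih}\bigl(J_{h,k}(y)-\overline{J_{h,-k}(y)}\bigr).$$
The first term is omitted for $k=0$. The bound for $|c_k|+Y|c_k'|$ follows from Lemma 4.4, because for $k\ge1$
$$\sum_{h\ge1,\ |\theta h\pm k|\ge1/2}\frac1{h|\theta h\pm k|}\ll\frac{\log2k}k.$$
Lemma 4.1 then bounds $\|U\|_2$. Finally, by (\ref{Jas}), $c_k(y)$ differs by $O(Y^{-1}d_k^{-3}+H^{-1})$ from
$$-\frac\theta{4\pi^2}\sum_{h\in{\Bbb Z}}\frac{(-1)^h}{k^2-\theta^2h^2}=c_k^*$$
when $1\le k\le Y$.
\end{proof}

\subsection{The mean square of $F$ and the case $l\ge2$}

Take $H=Y^3$ and $Y\le Y'\le2Y$. We have
\begin{equation}\label{F2}
F^2=\frac12\sum_{\omega,\omega'}a_\omega a_{\omega'}\bigl(\cos2\pi(\omega-\omega')y+\sin2\pi(\omega+\omega')y\bigr).
\end{equation}
By (\ref{unit}) and Lemma 4.3, $\int_Y^{Y'}(F^2-\mu)dy\ll P$. In particular $\|F\|_2^2\ll Y$, and so $\|G\|_2^2\ll Y$, by (\ref{all}) and Lemma 5.1.

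Let $l\ge2$. Since $\sum|a_\omega|/\omega\ll1$, we have $\int_Y^{Y'}y^{-1/2}F\,dy\ll1$. Lemma 5.1 and Cauchy's inequality now give
\begin{equation}\label{GF}
\int_Y^{Y'}(G^2-F^2)dy\ll1+\|G\|_2\|\rho\|_2+\|\rho\|_2^2\ll W_{1/2},
\end{equation}
and this holds for any $H\ge Y^3$. Therefore
\begin{equation}\label{D2}
\Delta(Y)\ll P+W_{1/2}\qquad(l\ge2).
\end{equation}
By (\ref{type}), (\ref{all}) and (\ref{equiv}), this proves Theorem 1 for $l\ge2$.

\subsection{The cross term and the case $l=1$}

We integrate $y^{-1/2}UF$ over $[Y,Y']$ term by term. By partial integration, the term containing $e((k\pm\omega)y)$ gives
$$\ll Y^{-1/2}B_{|k|}|a_\omega|\min(Y,|k\pm\omega|^{-1}).$$
By (\ref{unit}), the terms with $|k\pm\omega|\ge1/2$ or $k=0$ contribute $O(Y^{-1/2}W_{1/3})=O(1)$. The terms with $k\pm\omega=0$ contribute
\begin{equation}\label{X0}
X_0=\sum_{\omega=k\in{\Bbb N}}a_\omega\int_Y^{Y'}y^{-1/2}\,{\rm Im}\bigl(\overline{c_k(y)}e(1/8)\bigr)dy.
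\end{equation}
This sum is empty unless $\theta$ is quadratic.

For the other terms, let $k\ge1$ and let $\delta_k$ be the distance from $k$ to the set of all frequencies different from $k$. Let $\delta$ run over the numbers $2^j/Y\le1$, $j\ge0$. Consider the $\omega$ with $0<|\omega-k|\le\delta$ and $|\omega-k|<1/2$. Let $s_k(\delta)$ be the sum of their $|a_\omega|$, and let $\pi_k(\delta)$ be the sum of $|a_\omega a_{\omega'}|$ over ordered pairs of distinct ones. The terms in question contribute
$$\ll Y^{-1/2}\sum_\delta\delta^{-1}\sum_{k\ge1}B_ks_k(\delta).$$
Now $s_k(\delta)=0$ for $\delta<\delta_k$. Also $s_k^2\le s_k\max|a_\omega|+\pi_k$, so that $s_k\ll k^{-3/2}+\pi_k^{1/2}$. Lemma 4.3 gives $\sum_k\pi_k(\delta)\ll\delta P$. By Cauchy's inequality the contribution is $O(Z+(PV)^{1/2})$, where
\begin{equation}
Z=Y^{-1/2}\sum_{k\ge1}B_kk^{-3/2}\min(Y,\delta_k^{-1}).
\end{equation}
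The function $\rho$ changes $\int G^2$ by $O(1)$. We have thus proved that, for $l=1$,
\begin{equation}\label{main}
\int_Y^{Y'}(G^2-\mu)dy=\int_Y^{Y'}U^2\frac{dy}y+2X_0+O\bigl(P+(PV)^{1/2}+Z\bigr).
\end{equation}
The first term on the right is $O(V)$, and trivially $|X_0|+Z\ll Y^{1/2}W_{3/2}$. Hence
$$\Delta(Y)\ll P+V+Y^{1/2}W_{3/2}.$$
By (\ref{all}) this is always $o(Y)$. By (\ref{type}) it is $O(Y^{1/2}+Y^{2\kappa+\eps})$ for type at most $\gamma$. Theorem 1 is proved.

\section{Proof of Theorem 2}

\subsection{Part (i)}

Let $\omega_0$ be the least frequency, and let $F_N$ be the part of $F$ with $\omega\le N$, where $N\ge\omega_0$. By Lemmas 4.3 and 5.1 and by (\ref{all}),
$$\lim_{N\to\infty}\limsup_{Y\to\infty}Y^{-1}\|G-F_N\|_2^2=0.$$
By (\ref{F2}), the trigonometric polynomial $F_N^2(y)\sin4\pi\omega_0y$ has mean value $a_{\omega_0}^2/4$. Hence
$$\frac1Y\int_Y^{2Y}(G^2-\mu)\sin(4\pi\omega_0y)\,dy\longrightarrow\frac{a_{\omega_0}^2}4>0.$$
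By partial integration the left side is $O(\Delta(Y))$. So $\Delta(Y)\gg1$, and (i) follows from (\ref{equiv}).

\subsection{Part (ii)}

We construct a $\theta$ whose exceptionally good denominators split into two coprime factors of the same size. The tool is the folding lemma (see \cite{PS}), which Bugeaud \cite{Bu} used in this way to prescribe the type. It states that if $p/q=[0;a_1,\dots,a_n]$ is reduced, $a_n\ge2$, and $t\ge2$ is an integer, then
$$\frac pq+\frac{(-1)^n}{tq^2}=[0;a_1,\dots,a_n,t-1,1,a_n-1,a_{n-1},\dots,a_1].$$

Let $x_j=\exp((\gamma+1)^{j+j_0})$ with $j_0$ large. Let $N_j'$ be the largest power of $2$ not exceeding $x_j/2$, let $N_j''$ be the least power of $3$ exceeding $x_j$, and put $N_j=N_j'N_j''$. Then $N_{j+1}/N_j^2\asymp N_j^{\gamma-1}$ is an integer greater than $1$. Put
$$\theta=\frac1{N_1}-\frac1{N_2}+\sum_{j\ge3}\frac1{N_j}.$$
By the folding lemma, the $j$-th partial sum is a convergent of $\theta$ with denominator $N_j$, and the partial quotients appended at the next step are $O(N_j^{\gamma-1})$. So $A_n\ll q_n^{\gamma-1}$ for all $n$, and this order is attained when $q_n=N_j$. Thus $\theta$ has type $\gamma$.

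Let $p/q$ be the convergent with $q=N_j$, where $j\to\infty$. Put $Y=cq^{\gamma+1/2}$ with a small constant $c>0$, and $H=Y^3$. Then $Y^{2\kappa}\asymp q^{\gamma-1}$.

Suppose that $\Delta(y)=o(y^{2\kappa})$. Apply (\ref{GF}) on dyadic intervals, keeping $H$ fixed. On a bounded initial interval $\int F^2\ll\LL^2$, by Lemma 4.3 with $1$ in place of $Y$. Since $W_{1/2}\ll Y^{\kappa+\eps}$, we get $\int_0^x(F^2-\mu)dy=o(q^{\gamma-1})$ uniformly for $x\le Y$. Averaging over $0\le x\le Y$, and using (\ref{F2}) and (\ref{unit}), we obtain
\begin{equation}\label{fejer}
Y\sum_{\omega\ne\omega'}a_\omega a_{\omega'}\Bigl(\frac{\sin\pi Y(\omega-\omega')}{\pi Y(\omega-\omega')}\Bigr)^2=o(q^{\gamma-1}).
\end{equation}

A term can be negative only if $h-h'$ is odd. As $q$ is even, Lemma 4.3 bounds these terms by the right side of (\ref{Q}) with $q_n=q$ omitted. For $q_n<q$ we have
$$A_n\ll\min(q_n^{\gamma-1},q/q_n)\le q^{(\gamma-1)/\gamma}.$$
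For $q_n>q$ we have $q_n\gg q^\gamma$, so these $Yq_n^{-3/2}$ have a bounded sum. Hence the negative terms contribute $o(q^{\gamma-1})$.

It remains to find one large positive term. Let $h=N_j''+N_j'$ and $h'=N_j''-N_j'$. These numbers are odd, coprime and of order $q^{1/2}$, and $h^2-h'^2=4q$. Solve $hr-h'r'=2p$ with $2\theta h\le r<2\theta h+h'$. Then $3\theta^2h^2\le\omega^2\ll q$ and
$$\omega^2-\theta h'(2r'-\theta h')=4\theta(p-\theta q)\ll q^{-\gamma}.$$
So $(h',r')$ defines a frequency $\omega'$ with $\omega'^2\ge2\theta^2h'^2$. It follows that $a_\omega a_{\omega'}\asymp q^{-3/2}$ and $0<|\omega-\omega'|\ll q^{-\gamma-1/2}$. For small $c$, this pair contributes $\gg Yq^{-3/2}\gg q^{\gamma-1}$ to (\ref{fejer}). This contradiction proves (ii).

\subsection{Part (iii)}

We first note that, for $l=1$, any $\theta$, and $n\to\infty$,
\begin{equation}\label{low}
\int_Y^{2Y}U^2\frac{dy}y\gg A_n^2\qquad\mbox{if }q_n^3A_n^2=o(Y).
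\end{equation}
Indeed, for $p=p_n$ we have $d_p=\|q_n\theta\|$ and $|c_p^*|\asymp A_n$. By (\ref{ck}),
$$\int_Y^{2Y}U(y)e(-py)dy=(1+o(1))Yc_p^*+O\Bigl(\sum_{k\ne p}\frac{B_{|k|}}{|k-p|}\Bigr).$$
The error is $O(V^{1/2})=o(Y)$, so (\ref{low}) follows from Cauchy's inequality.

Now let $\theta$ have type $\gamma>5/2$. Choose convergents $p/q=p_n/q_n$ with $A=A_n=q^{\gamma-1+o(1)}$, so that $q_{n+1}=q^{\gamma+o(1)}$. Fix a small $\eta>0$ and put
$$Y=q^{3+\eta}A^2=q^{2\gamma+1+\eta+o(1)}.$$
We have $X_0=0$, and we claim that the error term in (\ref{main}) is $o(A^2)$.

By (\ref{type}) and (\ref{Q}),
$$V\ll A^2q^{2\eta},\qquad P\ll q^{2\eta}(q^{\gamma-1}+q^{\gamma/2+1})\ll A^2q^{-1/2}.$$
So only $Z$ remains. First remove from the $B_k$ the terms $b_h$ with $h=jq<q_{n+1}$. For $i<n$,
$$q_i^{-3/2}b_{q_i}\ll\min(q_i^{\gamma-5/2+\eps},\,qq_i^{-5/2})\ll q^{(\gamma-5/2)/\gamma+\eps},$$
while $\sum_{i>n}q_i^{-3/2}b_{q_i}\ll Y^{1/2}q_{n+1}^{-3}\ll1$. As in (\ref{VW}), what is left of $Z$ is
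$$\ll Y^{1/2}q^{(\gamma-5/2)/\gamma+\eta}\ll A^2q^{-(\gamma-5/2)(1-1/\gamma)+2\eta}=o(A^2).$$
The removed terms contribute
\begin{equation}\label{rem}
\ll Y^{-1/2}Aq^{-3/2}\sum_{j\ge1}j^{-7/2}\min(Y,\delta_{jp}^{-1}).
\end{equation}
Here the $j>q^\eta$ give $O(A^2q^{-2\eta})$. Let $j\le q^\eta$, $k=jp$ and $d=p-\theta q$. For any frequency with $|\omega-k|\le1$ we have
$$\omega^2-k^2=\theta\bigl(2(hr-jqk)-\theta(h^2-j^2q^2)\bigr)-j^2d^2.$$
Since $|h^2-j^2q^2|<q_{n+1}$, the bracket is either $0$ or at least $|d|$ in modulus. Also $j^2d^2=o(|d|)$. So $|\omega^2-k^2|\ge j^2d^2$, and $\delta_k^{-1}\ll qd^{-2}=q^3A^2$. These $j$ therefore give $O(A^2q^{-\eta/2})$ in (\ref{rem}), and the claim is proved.

By (\ref{main}) and (\ref{low}), $\Delta(Y)\gg A^2=Y^{(2\gamma-2)/(2\gamma+1+\eta)+o(1)}$. As $\eta$ is arbitrarily small, (iii) follows.

\section{Proofs of Theorems 3 and 4}

\subsection{Proof of Theorem 3}

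An algebraic $\theta$ has type $1$. So $P,V\ll Y^\eps$, and Lemma 4.2, applied to $\theta$ and $1/\theta$, gives $\sum_{k\sim M}(B_k+|c_k^*|)\ll M^\eps$.

If $0<|\omega-k|\le1$, then $\omega^2-k^2=-h^2\theta^2+2hr\theta-k^2$ is a non-zero value of an integer polynomial of height $O(k^2)$. For quadratic $\theta$, taking the norm gives $\delta_k\gg k^{-3}$, and hence $Z\ll Y^\eps$. For degree at least $3$, Schmidt's theorem \cite{Sc} states that
$$|x_0+x_1\theta+x_2\theta^2|\gg(\max|x_i|)^{-2-\eps}$$
for non-zero integer vectors. It gives $\delta_k\gg k^{-5-\eps}$, and hence $Z\ll Y^{1/5+\eps}$. In this case $X_0=0$, so (\ref{main}) proves the last assertion of the theorem.

Let $\theta$ be quadratic. The points $k/\theta$, $0\le k<2M$, are $\gg1/M$ apart modulo $1$, so $\sum_{k\sim M}d_k^{-3}\ll M^3$. By (\ref{ck}),
$$\sum_{k\sim M}|c_k(y)-c_k^*|\ll M^\eps\min(1,M^3/Y).$$
We insert this into (\ref{X0}), use $a_\omega\ll k^{-3/2}$, and drop the restriction $h\le H$. Then (\ref{main}) becomes
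$$\int_Y^{Y'}(G^2-\mu)dy=\sqrt2\,S\int_Y^{Y'}y^{-1/2}dy+O(Y^\eps),\qquad S=\sum_{\omega=k\in{\Bbb N}}a_\omega c_k^*.$$
By (\ref{transfer}), $E(2\pi\theta Y^2)=\frac{32\sqrt2}9\pi\theta SY^{9/2}+O(Y^{4+\eps})$. This is the stated formula.

Finally let $\theta=n-\sqrt{n^2-1}\asymp1/n$, so that $\theta+1/\theta=2n$. Then $\omega^2=2\theta h(r-nh)+h^2$, and the solutions of $\omega=k$ are $r=nh$, $k=h$. So ${\cal D}_\theta$ is a negative multiple of
$$\sum_{h\ge1}\frac{(-1)^{h-1}}{h^{5/2}\sin\pi h\theta}.$$
The terms with $h\le1/(2\theta)$ alternate in sign and decrease in modulus. Their sum is at least $(1-2^{-5/2})/\sin\pi\theta\gg n$. For every integer $p$ we have $|p-h\theta||p-h/\theta|\ge1$, so $\|h\theta\|\ge1/(3nh)$. The other terms therefore contribute $O(n^{1/2})$. These constants are absolute, so ${\cal D}_\theta<0$ for large $n$.

\subsection{Proof of Theorem 4}

Let $\theta$ range over a compact interval $I\subset(0,\infty)$. We may assume that $\theta$ is transcendental and of type $1$. Then $X_0=0$, and $W_\sigma\ll1$ by (\ref{VW}). Put $\Phi(x)=\log x\,(\log\log x)^{1+\eps}$ for $x\ge16$, and $\Phi(x)=\Phi(16)$ for smaller $x$. Since $\sum1/(h\Phi(h))<\infty$, almost every $\theta$ satisfies $(h\|h\theta\|)^{-1}\ll\Phi(h)$. Moreover
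$$\int_I\min(m^2,\|m\theta\|^{-1})d\theta\ll\log2m,\qquad
\int_I\min\Bigl(\Phi(h),\frac1{h\|h\theta\|}\Bigr)^2d\theta\ll\frac{\Phi(h)}h.$$
It follows that the series
$$\sum_{g\ge1}\sum_{v<u}\frac1{g^2u^2\|g(u^2-v^2)\theta\|\,\Phi(u)\log u},\qquad\sum_h\frac1{(h\|h\theta\|\Phi(h))^2}$$
converge almost everywhere. So does the second one with $1/\theta$ in place of $\theta$. Put $B_k^*=(\log2k)/k+1/(kd_k)$, so that $B_k\ll B_k^*$. For almost all $\theta$ we obtain
\begin{equation}\label{ae}
P\ll\LL\Phi(Y),\qquad V\ll\Phi^2(Y),\qquad\sum_{k\le Y}(B_k^*)^2\ll\Phi^2(Y).
\end{equation}
With (\ref{D2}) this settles the case $l\ge2$.

Let $l=1$. To bound $\delta_k$ from below we use $\omega^2=r^2-d^2$, where $d=r-\theta h>0$. If $r<k$, then $k-\omega>1$. If $r=k$, then $k-\omega\ge d_k^2/(2k)$.

Suppose that $r>k\ge2$ and $|\omega-k|\le k^{-5/2}$. Then $h\ll k$, $r\ll k^2$ and $d\gg r-k$. As a function of $\theta<r/h$, $\omega$ is increasing with derivative $hd/\omega$. So for given $k$, the $\theta\in I$ for which such $h,r$ exist have measure
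$$\ll\sum_{h,r}\frac{k^{-3/2}}{h(r-k)}\ll k^{-3/2}\log^2k.$$
By the Borel--Cantelli lemma, $\delta_k^{-1}\ll k^{5/2}+Y_k$ for almost all $\theta$, where $Y_k=k/d_k^2$.

The term $k^{5/2}$ contributes $O(W_{1/4})=O(1)$ to $Z$. The $k>Y$ contribute $O((V/Y)^{1/2})=O(1)$. Hence
\begin{equation}\label{Zae}
Z\ll1+\sum_{k\le Y}(B_k^*)^2\min(Y/Y_k,Y_k/Y)^{1/2}\ll\Phi^2(Y).
\end{equation}
Now (\ref{main}) gives $\Delta(Y)\ll\Phi^2(Y)$, which is the upper bound.

By Khinchin's theorem \cite{Kh}, almost every $\theta$ has infinitely many convergents with
$$A_n\ge\log q\,\log\log q\,\log\log\log q,\qquad q=q_n.$$
The numbers $B_k^*$ and $Y_k$ do not depend on $Y$. So by (\ref{ae}) and (\ref{Zae}), the sum of $Z$ over the powers of two $Y\in[q^4,q^5]$ is $O(\Phi^2(q))$. Choose such a $Y$ with $Z\ll\Phi^2(q)/\log q$. For small $\eps$ the error term in (\ref{main}) is then
$$\ll\LL^2(\log\LL)^{3/2+2\eps}=o(A_n^2).$$
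So (\ref{low}) gives $\Delta(Y)\gg A_n^2$, and $\Delta(Y)/(\LL\log\LL)^2$ is unbounded. By (\ref{equiv}), the proof of Theorem 4 is complete.

\end{document}
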